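\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HP}{\mathbb{R}^2_+}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\jx}{\langle x_1\rangle}

\begin{document}

\title[Stability of Lamb dipoles uniformly in the viscosity]{Stability of Lamb dipoles for sign-changing disturbances of infinite mass, uniformly in the viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study odd-symmetric disturbances of the Lamb dipole in the two-dimensional Euler and Navier--Stokes equations, with constants independent of the viscosity $\nu\geq0$. The disturbance has size $\delta$ in the enstrophy--impulse norm, and its mass may be infinite. If the vorticity is non-negative in the upper half plane, every weak solution stays within $C(\delta^{1/2}+\nu t+\nu^{3/4}t^{1/2})$ of a translate of the dipole while this bound is small. This contains the stability theorem of Abe, Choi and Jeong as the case $\nu=0$. The term $\nu t$ is sharp, even if the radius and speed of the dipole are refitted at each time. Without the sign condition, we prove stability in $L^2$ for $t\ll\min\{\delta^{-3},\nu^{-1}\}$. The restriction $t\ll\delta^{-3}$ disappears if the disturbance has small mass in a half strip ahead of the dipole. The proof rests on a multiplier that is monotone along the flow outside a thin layer around the dipole.
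\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lamb dipoles}
The vorticity of a planar incompressible flow with viscosity $\nu\geq0$ obeys
\begin{equation}\label{eq:NS}
\partial_t\zeta+v\cdot\nabla\zeta=\nu\Delta\zeta,\qquad v=k*\zeta,\qquad k(x)=\frac{(-x_2,x_1)}{2\pi|x|^2}.
\end{equation}
Let $(r,\theta)$ be polar coordinates, $J_n$ the Bessel functions, and $c_0$ the first positive zero of $J_1$.

\begin{defn}[Lamb dipole]
Set $\lambda=c_0^2$ and
\[
\Psi=-\frac{2J_1(c_0r)}{c_0J_0(c_0)}\sin\theta\quad(r\leq1),\qquad \Psi=-\Big(r-\frac1r\Big)\sin\theta\quad(r>1).
\]
The normalized Lamb dipole is $\omega=\lambda\Psi1_{\{r<1\}}$. We write $\mathcal L$ for the family of all Lamb dipoles $\alpha\,\omega((x-ye_1)/\varrho)$ with $\alpha,\varrho>0$ and $y\in\R$.
\end{defn}

The function $\omega(x-te_1)$ solves \eqref{eq:NS} for $\nu=0$. Any other member of $\mathcal L$ reduces to $\omega$ by scaling, and $\nu$ then becomes the inverse Reynolds number. Following \cite{ACJ}, we label three conditions on the initial vorticity:
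\begin{itemize}
\item[(O)] $\zeta_0$ is odd in $x_2$;
\item[(N)] $\zeta_0\geq0$ in $\HP=\{x_2>0\}$;
\item[(F)] $\zeta_0\in L^1$.
\end{itemize}
We assume (O) throughout and take integrals and norms over $\HP$. The enstrophy--impulse space is
\[
K=\{f:\ \|f\|_K=\|f\|_2+\|x_2f\|_1<\infty\}.
\]
Abe and Choi \cite{AC22} proved orbital stability of $\omega$ for $\nu=0$ under all three conditions. Abe, Choi and Jeong \cite[Theorem 1.3]{ACJ} proved it in $K$ without (F), keeping (N). Abe, Choi, Jeong and Qin \cite{ACJQ} then removed (N), under assumptions stronger than (F). All these theorems concern inviscid flows.

\begin{q}
Is the Lamb dipole stable when (N) and (F) are dropped together? How long does its stability survive a small viscosity?
\end{q}

\subsection{The statement of the main result}
By a \emph{weak solution} we mean an odd distributional solution $\zeta\in L^\infty_{\rm loc}([0,\infty);K)$ of the initial value problem for \eqref{eq:NS}, with $\nabla\zeta\in L^2_{\rm loc}([0,\infty);L^2(\R^2))$ if $\nu>0$. One exists for every $\zeta_0\in K$. We set
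\[
\Theta_\nu(t)=\nu t+\nu^{3/4}\min\{t^{3/4},t^{1/2}\}.
\]

\begin{thm}\label{t:main}
There are absolute constants $c,C>0$ with the following property. Let $\nu\geq0$, let $\zeta$ be any weak solution with initial data $\zeta_0\in K$, and set
\[
\delta=\|\zeta_0-\omega\|_K,\qquad \mu=\int_{\{x_1>0,\ 0<x_2<1\}}|\zeta_0-\omega|\,dx\in[0,\infty].
\]
Then there is $p\in C^1[0,\infty)$ with $p(0)=0$ such that $f(t)=\zeta(t,\cdot+p(t)e_1)-\omega$ satisfies $|\dot p(t)-1|\leq C\|f(t)\|_2$ and the following estimates, for every $t\geq0$.
\begin{itemize}
\item[(i)] If $\zeta_0\geq0$ in $\HP$ and $\delta^{1/2}+\Theta_\nu(t)\leq c$, then
\[
\|f(t)\|_K\leq C\big(\delta^{1/2}+\Theta_\nu(t)\big).
\]
\item[(ii)] For $\zeta_0$ of arbitrary sign, if $\E=\delta+\min\{\mu,\delta t^{1/3}\}+\Theta_\nu(t)\leq c$, then
\[
\|f(t)\|_2\leq C\,\E\,|\log\E|^{1/2}.
\]
\end{itemize}
\end{thm}

Part (i) contains \cite[Theorem 1.3]{ACJ} as the case $\nu=0$. Indeed, under (N), $\|\zeta_0-\omega\|_K$ is controlled by $\|\zeta_0-\omega\|_2$ and the difference of the impulses.

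Part (ii) requires neither (N) nor (F). For $\nu=0$, smallness in $K$ alone gives stability for $t\ll\delta^{-3}$. If $\mu$ is also small, stability holds for all $t\geq0$, and the total mass may still be infinite. For $\nu>0$, every disturbance with $\delta\ll\nu^{1/3}$ stays small on the whole range $t\ll\nu^{-1}$.

The next theorem shows that the range $t\ll\nu^{-1}$ cannot be extended.

\begin{thm}\label{t:lower}
There is an absolute constant $c>0$ such that the solution with $\zeta_0=\omega$ satisfies, for $0<\nu t\leq c$,
\[
\inf_{\omega'\in\mathcal L}\|\zeta(t)-\omega'\|_2\geq c\,\nu t,\qquad\text{and}\qquad \inf_{\omega'\in\mathcal L}\|\zeta(t)-\omega'\|_2\geq c\,(\nu t)^{3/4}\quad\text{if also } t\leq c.
\]
Hence the distance from $\zeta(t)$ to $\mathcal L$ is comparable to $\Theta_\nu(t)$ both for $t\leq c$ and for $t\geq\nu^{-1/2}$.
\end{thm}

We do not claim that $\Theta_\nu$ is sharp at intermediate times, or that the logarithm in (ii) is needed. We also leave open whether, for $\nu=0$, smallness in $K$ alone gives $L^2$ stability for all time without (N).

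\begin{rem}
The $L^2$ norm in (ii) cannot be replaced by the norm of $K$, for the reason anticipated in \cite[Section 1.2]{ACJQ}. After exchanging the axes, the odd--odd example of \cite[Section 3]{ISG} gives an Euler solution $\varpi$ with bounded, compactly supported data and $\|x_2\varpi(t)\|_1\to\infty$. By scaling, its data can be made arbitrarily small. Place $\varpi(0)$ at distance $D$ behind $\omega$, so that $\mu=0$. As $D\to\infty$, the solution recentred at $\varpi(0)$ converges weakly to $\varpi(t)$ at each time, by compactness and Yudovich's uniqueness theorem. By lower semicontinuity, $\sup_t\|x_2\zeta(t)\|_1\to\infty$.
\end{rem}

\subsection{Related works}

\subsubsection{Inviscid stability}
The variational stability theory of vortex pairs goes back to Burton, Nussenzveig Lopes and Lopes Filho \cite{BNL}. Li, Song and Zhou \cite{LSZ} made the theorem of \cite{ACJ} quantitative, using a Lyapunov functional that is quadratic inside the dipole and linear outside. The rate $\delta^{1/2}$ in (i) for $\nu=0$ follows from their work, and we use their functional. The theorem of \cite{ACJQ} assumes a bound on $\|\zeta_0\|_\infty$ and smallness of both $\delta$ and $\int_{r>1}|x||\zeta_0|\,dx$. This makes $\mu$ small, so (ii) recovers their $L^2$ stability, with a rate. Linearized results without (O) are in \cite{LSZ} and \cite{NV}.

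\subsubsection{Viscous dipoles}
Inviscid limit estimates with fractional powers of $\nu t$ are known for rough data on bounded time intervals \cite{AD}, \cite{Mas}. Their constants grow at least exponentially in $t$. Dolce and Gallay \cite{DG} describe for long times the viscous dipole generated by two point vortices. For the Lamb dipole, Swaters \cite{Sw} and Nielsen and Rasmussen \cite{NR} proposed to follow the viscous decay by letting the parameters depend on time. By Theorem \ref{t:lower}, any such approximation has an error of order at least $\nu t$.

\subsection{The idea of the proof: a monotone multiplier}
Two terms spoil the Lyapunov functional. With viscosity, the jump of $\nabla\omega$ across $r=1$ produces a trace of $f$ on that circle. The trace inequality then gives only the rate $(\nu t)^{3/4}$. Without (N), the linear exterior term has no sign.

We control both terms by showing that exterior vorticity is swept away. We construct a function $\tau$ that vanishes on the dipole and on a layer of thickness about $\ell$ around it, and decreases along the flow everywhere else. Testing $\tau$ against a bounded function of the vorticity controls the area of the viscous boundary layer, and gives the rate $\nu t$. Testing a function of $\tau$ against $|\zeta|$ bounds the time integral of the exterior vorticity by the mass that the dipole meets. A disturbance of size $\delta$ in $K$ has mass $O(\delta t^{1/3})$ within distance $t$, which explains the time $\delta^{-3}$.

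These estimates are in the spirit of the monotonicity formulas of Martel and Merle \cite{MM}. They take the place of the particle tracking in \cite{AJY} and \cite{ACJQ}, which needs a bounded velocity.

\section{The moving frame and coercivity}

We fix the shift $p$, state a bootstrap hypothesis, and derive the estimates common to both parts of Theorem \ref{t:main}.

\subsection{Notation and balance laws}
Let $B=\HP\cap\{r<1\}$ and $\Omega=\HP\cap\{r>1\}$. Let $D(x,R)$ be the part in $\HP$ of the disk with centre $x$ and radius $R$. We write $(\cdot,\cdot)$ for the $L^2$ product, $\jx=(1+x_1^2)^{1/2}$ and $a=\jx^{-1}$. We fix a smooth non-increasing $\chi$ with $\chi=1$ on $(-\infty,2]$ and $\chi=0$ on $[3,\infty)$.

Let $G=(-\Delta_D)^{-1}$ and $\nabla^\perp=(\partial_2,-\partial_1)$, so that $v=\nabla^\perp G\zeta$. The kernel $G(x,y)=\frac1{4\pi}\log(1+4x_2y_2|x-y|^{-2})$ satisfies $|\nabla_xG|\leq(\pi|x-y|)^{-1}$ and $|\nabla_x^2G|\leq C|x-y|^{-2}$. We use the energy inequality \cite[Corollary 2.5]{AJY}, \cite[Lemmas 2.1 and 2.4]{ACJ}:
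\begin{equation}\label{eq:EI}
\|\nabla Gf\|_2^2=(f,Gf)\leq C\|f\|_2\|x_2f\|_1,\qquad f\in K.
\end{equation}
Splitting at $x_2=1$ also gives $\|af\|_1\leq C\|f\|_K$.

The following standard facts are checked in Appendix A. Terms with a factor $\nu$ are omitted when $\nu=0$.

\begin{prop}\label{p:weak}
A weak solution exists for each $\zeta_0\in K$. Every weak solution lies in $C([0,\infty);K)$, preserves {\rm(N)} and $\int x_2\zeta$, and satisfies $\frac{d}{dt}\|v\|_2^2=-2\nu\|\zeta\|_2^2$.

Let $\beta\in C^2(\R)$ with $\beta(0)=\beta'(0)=0$ and $\beta''$ bounded, and let $\phi(t,x)$ be bounded and Lipschitz. If $\phi=1$ or $\beta'$ is bounded, then
\begin{equation}\label{eq:ren}
\frac{d}{dt}\int\phi\beta(\zeta)=\int\beta(\zeta)(\partial_t\phi+v\cdot\nabla\phi)-\nu\int\beta'(\zeta)\nabla\zeta\cdot\nabla\phi-\nu\int\phi\beta''(\zeta)|\nabla\zeta|^2 .
\end{equation}
There is a Radon measure $\m\geq0$ on $[0,\infty)\times\overline{\HP}$ such that, for compactly supported Lipschitz $\phi$,
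\begin{equation}\label{eq:kato}
\Big[\int\phi|\zeta|\Big]_{t_0}^{t_1}+\int_{[t_0,t_1]\times\overline{\HP}}\phi\,d\m=\int_{t_0}^{t_1}\!\!\int\Big(|\zeta|(\partial_t\phi+v\cdot\nabla\phi)-\nu\nabla|\zeta|\cdot\nabla\phi\Big).
\end{equation}
\end{prop}

We have $\Psi=G\omega-x_2$. The field $u=\nabla^\perp\Psi$ is bounded and Lipschitz, and $u\cdot\nabla\omega=0$. We put
\[
U=|u|,\qquad \eta=\omega/\lambda-\Psi=x_2(1-r^{-2})_+ .
\]
Since $-\Delta\omega=\lambda\omega$ in $B$,
\begin{equation}\label{eq:kink}
(\nabla\omega,\nabla F)=\lambda(\omega,F)-2\lambda\int_0^\pi F|_{r=1}\sin\theta\,d\theta,\qquad F\in H^1_0(\HP).
\end{equation}

\subsection{The shift and the velocity estimates}
Fix $\varphi\in C_c^\infty(B)$ with $(\partial_1\omega,\varphi)=1$. For a large constant $\Lambda$, define $p$ by
\[
\dot p=1-\Lambda b,\qquad b=\big(\zeta(t,\cdot+pe_1)-\omega,\varphi\big),\qquad p(0)=0.
\]
The right-hand side is bounded, continuous, and Lipschitz in $p$. Hence $p\in C^1[0,\infty)$, and $|\dot p-1|\leq C\|f\|_2$. The function $\xi=\zeta(t,\cdot+pe_1)=\omega+f$ solves
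\[
\partial_t\xi+(u+w)\cdot\nabla\xi=\nu\Delta\xi,\qquad w=\nabla^\perp Gf+\Lambda be_1 .
\]
Thus \eqref{eq:ren} and \eqref{eq:kato} hold for $(\xi,u+w)$, with $\m$ translated. Note that $\xi=f$ in $\Omega$. We write $f_0=f(0)$.

For small $\e,\gamma>0$ and $T>0$, our bootstrap hypothesis is
\begin{equation}\label{H}\tag{H}
\sup_{[0,T]}\big(\|f\|_2+\|af\|_1\big)\leq\e,\qquad \nu\int_0^T\|\nabla f\|_2^2\,dt\leq\e^2,\qquad \|f_0\|_2+\Theta_\nu(T)\leq\gamma\e .
\end{equation}
From now on $c$ and $C$ may depend on $\Lambda$, but not on $\nu,T,\e,\gamma,\zeta$. The constants $c_1$ and $C_1$ do not depend on $\Lambda$ either. The symbol $o(\cdot)$ refers to $\gamma+\e\to0$ with $\Lambda$ fixed, uniformly in everything else.

Let $Ig(x)=\int|x-y|^{-1}g(y)\,dy$.

\begin{lem}
Let $g,W\geq0$, $\|g\|_2\leq\e$ and $0<\sigma\leq1$. Then
\begin{gather}
\iint\frac{\sqrt{W(x)W(y)}}{|x-y|}g(x)g(y)\leq C\e\int Wg,\qquad \int g\,(Ig)^2\leq C\e^2\int g,\label{eq:HLS}\\
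\int g\,\Big(Ig-\e-\e\sqrt{2\pi\log(1/\sigma)}\Big)_+\leq2\pi\sigma\e\int g.\label{eq:Tr}
\end{gather}
\end{lem}

\begin{proof}
By the Hardy--Littlewood--Sobolev inequality, the left-hand sides in \eqref{eq:HLS} are at most $C\|\sqrt Wg\|_{4/3}^2$ and $C\|g\|_{3/2}^3$. H\"older's inequality gives the claims.

For \eqref{eq:Tr}, let $\varrho=\|g\|_1/\e$. The region $|x-y|>\varrho$ contributes at most $\e$ to $Ig$. The region $\sigma\varrho<|x-y|\leq\varrho$ contributes at most $\e\sqrt{2\pi\log(1/\sigma)}$. By Young's inequality, the remaining part has $L^2$ norm at most $2\pi\sigma\varrho\e$.
\end{proof}

\begin{lem}
Assume \eqref{H}. On $[0,T]$ we have $\|w\|_{H^1(r<10)}\leq C\e$ and, for any $\varrho>0$,
\begin{equation}\label{eq:w}
|w(x)|\leq C\e+\e\sqrt{\log_+(\jx/\varrho)}+\int_{|x-y|<\varrho}\frac{|f(y)|}{|x-y|}\,dy .
\end{equation}
If $0<W(x_1)\leq CW(y_1)$ whenever $|x_1-y_1|\leq\jx/2$, then
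\begin{equation}\label{eq:far}
\int_{r>10}W|f||w|\leq C\e\int_{r>4}W|f| .
\end{equation}
\end{lem}

\begin{proof}
If $|x-y|\geq\jx/2$, then $\langle y_1\rangle\leq3|x-y|$. So this region contributes at most $\|af\|_1$ to $|\nabla Gf|$. On $\varrho\leq|x-y|<\jx/2$ we use the Cauchy--Schwarz inequality. This proves \eqref{eq:w}. Taking $\varrho=1$ and using $\|\nabla w\|_2\leq C\|f\|_2$ gives the $H^1$ bound. Taking $\varrho=\jx/2$ and using \eqref{eq:HLS} gives \eqref{eq:far}.
\end{proof}

\subsection{Coercivity}
Set $\mathcal Q(F)=\lambda^{-1}\|F\|_2^2-(F,GF)$. The spectral analysis of this form appears in \cite{LSZ} and \cite{AJQZ}, with the impulse as a constraint. We need constraints that come from Casimir functionals only.

\begin{lem}\label{l:spec}
For $F\in L^2(B)$,
\[
\mathcal Q(F)\geq c_1\|F\|_2^2-C_1\big((F,\omega)^2+(F,1_B)^2+(F,\varphi)^2\big).
\]
\end{lem}

\begin{proof}
The operator $G$ is compact and positive on $L^2(B)$. If $GF=\kappa^{-2}F$ in $B$, each angular mode of $F$ is a multiple of $J_n(\kappa r)\sin n\theta$. Matching $GF$ with $r^{-n}\sin n\theta$ at $r=1$ gives $J_{n-1}(\kappa)=0$. For $\kappa\leq c_0$ there are only two possibilities: the first zero of $J_0$ with $n=1$, and $\kappa=c_0$ with $n=2$. Hence a subspace on which $\mathcal Q\leq0$ has dimension at most two.

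Suppose that the lemma fails. By compactness of $G$, there is $F\neq0$ with $\mathcal Q(F)\leq0$ that is orthogonal to $\omega$, $1_B$ and $\varphi$. Let $z=\omega+x\cdot\nabla\omega$. In $B$ we have $G\omega=\omega/\lambda+x_2$, and therefore
\[
(\lambda^{-1}-G)\partial_1\omega=0,\qquad(\lambda^{-1}-G)z=2\omega/\lambda .
\]
Since $F$, $z$ and $\partial_1\omega$ are orthogonal to $\omega$, we have $\mathcal Q\leq0$ on their span. So $F$ is a combination of $z$ and $\partial_1\omega$. But $\int z=-\int\omega\neq0$, $\int\partial_1\omega=0$ and $(\partial_1\omega,\varphi)=1$. Thus $F=0$, a contradiction.
\end{proof}

\begin{prop}
Assume \eqref{H} and let $f_B=f1_B$. On $[0,T]$,
\begin{gather}
|(f,\omega)|+|(f,1_B)|\leq C\big(\|f_0\|_2+\nu T+\e^{9/8}\big),\label{eq:cas}\\
\lambda^{-1}\|f\|_2^2-(f_B,Gf_B)\geq c_1\|f\|_2^2-C_1\Lambda^{-2}\e^2-o(\e^2).\label{eq:coer}
\end{gather}
\end{prop}

\begin{proof}
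By \eqref{eq:ren}, $\|\xi\|_2^2$ changes by $O(\nu T+\e^2)$. This bounds $(f,\omega)$.

Next take $\beta'(s)=\tanh(s/h)$ with $h=\e^{1/2}$. Then $\int\beta(\xi)=\int\beta(\omega)+(\beta'(\omega),f)+O(\e^2/h)$. Moreover,
\[
\int\beta''(\xi)|\nabla\omega|^2\leq\int\beta''(\omega)|\nabla\omega|^2+C\e h^{-2}=\lambda(\omega,\beta'(\omega))+C\leq C .
\]
So by \eqref{eq:ren}, $\int\beta(\xi)$ changes by $O(\nu T+\e^2/h)$. We have $1-\tanh s\leq s^{-1/4}$, and $\omega^{-1/2}\in L^1(B)$ because $\omega\geq cx_2(1-r)$. Hence $\|1-\beta'(\omega)\|_{L^2(B)}\leq Ch^{1/4}$, and \eqref{eq:cas} follows.

Testing the equation with $\varphi$ gives $\dot b=-\Lambda(1+O(\e))b+O(\e+\nu)$, with constants independent of $\Lambda$. Thus $|b|\leq C_1(\|f_0\|_2+\e/\Lambda+\nu T)$. Lemma \ref{l:spec} applied to $f_B$ now gives \eqref{eq:coer}.
\end{proof}

\section{The viscous estimate}

We construct the multiplier and use it to bound the trace term in \eqref{eq:kink}. We then prove Theorem \ref{t:main} (i) and Theorem \ref{t:lower}.

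\subsection{The multiplier}
In $\Omega$ we have $u_r=-(1-r^{-2})\cos\theta$ and $u_\theta=(1+r^{-2})\sin\theta$. Hence
\[
U^2=|\nabla\eta|^2=(1-r^{-2})^2+4r^{-2}\sin^2\theta,\qquad U\geq\sin\theta .
\]
In particular, $U$ is comparable to $\min\{1,|x-e_1|,|x+e_1|\}$. Set
\[
q=\frac\pi2-\theta+(r-1)\cos\theta .
\]
Then $q$ has the sign of $x_1$, $|x_1|\leq|q|\leq|x_1|+1$, and $|\nabla q|\leq\sqrt2$. Also
\begin{align}
-u\cdot\nabla q&=(1-r^{-2})\cos^2\theta+(1+r^{-2})\sin\theta\,\frac{1+(r-1)\sin\theta}{r}\notag\\
&\geq1-r^{-2}+2r^{-3}\sin\theta\geq U/4.\label{eq:q}
\end{align}
The first inequality holds because the fraction is at least $\max\{\sin\theta,1/r\}$. The second is checked separately for $r\leq2$ and $r\geq2$.

For $0<\ell\leq1/10$ define, in $\Omega$,
\[
S=|q|+\frac\eta\ell-\frac\pi2-\ell,\qquad \tau=\operatorname{sgn}(q)\min\{|q|,2S_+\},
\]
and set $\tau=0$ on $\overline B$. Let $\Omega_\ell=\Omega\cap\{S>0\}$ and $\Sigma_\ell=\Omega\cap\{|q|<4,\ \eta<2\ell\}$. Note that $\Sigma_\ell\subset\{r<5\}$.

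\begin{lem}\label{l:tau}
\begin{itemize}
\item[(a)] $S<0$ for $r\leq1+\ell/4$, and $S>0$ for $r\geq1+3\ell$. In particular, $U\geq\ell/4$ where $S\geq0$.
\item[(b)] $\tau$ is Lipschitz, $\tau=0$ outside $\Omega_\ell$, and $\tau=q$ in $\Omega\setminus\Sigma_\ell$.
\item[(c)] $u\cdot\nabla\tau\leq-U/4$ and $|\nabla\tau|\leq14U/\ell$ a.e.\ in $\Omega_\ell$.
\item[(d)] $\int_{\Sigma_\ell}UF^2\leq C\ell\|F\|_{H^1(r<10)}^2$. In particular, $\int_{\Sigma_\ell}|\nabla\tau|^2\leq C/\ell$.
\end{itemize}
\end{lem}

\begin{proof}
With $\alpha=\min\{\theta,\pi-\theta\}$,
\[
S=-\alpha+(r-1)\cos\alpha+\ell^{-1}(r-r^{-1})\sin\alpha-\ell .
\]
Use $r-1\leq r-r^{-1}\leq2(r-1)$ and $\sin\alpha\leq\alpha\leq2\sin\alpha$. For $r\leq1+\ell/4$ we get $S\leq-3\ell/4$. For $r\geq1+3\ell$ we get $S\geq\sin\alpha+3\ell\cos\alpha-\ell>0$. With $U\geq1-r^{-2}$, this proves (a).

Outside $\Sigma_\ell$ we have $2S\geq|q|$, which gives (b). Almost everywhere in $\Omega_\ell$, the gradient $\nabla\tau$ is $\nabla q$ or $2\nabla(q\pm\eta/\ell)$. By (a),
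\begin{equation}\label{eq:gradS}
|\nabla(q\pm\eta/\ell)|\leq\sqrt2+U/\ell\leq7U/\ell\qquad\text{where }S\geq0 .
\end{equation}
So (c) follows from \eqref{eq:q} and $u\cdot\nabla\eta=0$.

For (d), integrate by parts, noting that $\eta=0$ on $\partial\Omega$:
\[
\int_{\Sigma_\ell}UF^2\leq\int_\Omega\chi(r/3)F^2\,\frac{\nabla\eta}{U}\cdot\nabla\min\{\eta,2\ell\}\leq C\ell\int_{1<r<10}\Big(|F||\nabla F|+\frac{F^2}U\Big).
\]
We conclude by $1/U\in L^{3/2}(1<r<10)$ and the embedding $H^1\subset L^6$.
\end{proof}

\subsection{The boundary layer}

\begin{prop}\label{p:layer}
Under \eqref{H}, $\displaystyle\ \nu\int_0^T|(\nabla\omega,\nabla f)|\,dt\leq C\gamma^{1/2}\e^2$.
\end{prop}

\begin{proof}
We may assume $\nu>0$. By \eqref{eq:kink} and the trace inequality, $|(\nabla\omega,\nabla f)|\leq C\e+C\e^{1/2}\|\nabla f\|_2^{1/2}$. So the left-hand side is at most $C\e(\nu T+(\nu T)^{3/4})$, which settles the case $T\leq1$.

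Let $T>1$, so that $\nu\leq\e$. Take $\ell=\e+\sqrt\nu$ and $s=\e+\sqrt\nu/\gamma$. From $\Theta_\nu(T)\leq\gamma\e$ we get
\begin{equation}\label{eq:par}
\nu T\ell\leq\nu Ts\leq2\gamma\e^2,\qquad \nu/s^2\leq\gamma^2 .
\end{equation}
Apply $F|_{r=1}\leq\int_1^2(F+|\partial_rF|)\,dr$ to $F=(|f|-s)_+$. With \eqref{eq:kink} and $\sin\theta\leq U\leq2$, this gives
\begin{equation}\label{eq:area}
|(\nabla\omega,\nabla f)|\leq Cs+C\|\nabla f\|_2\,\mathcal A^{1/2},\qquad \mathcal A=\int_{1<r<2}U\beta(\xi),\qquad\beta(\xi)=\frac{\xi^2}{s^2+\xi^2}.
\end{equation}

To estimate $\mathcal A$, we use \eqref{eq:ren} with this $\beta$ and $\phi=\max\{-5,\min\{\tau,5\}\}$. Then $\phi=0$ in $B$, and $\nabla\phi=1_{\Omega'}\nabla\tau$ for a set $\Omega'$ with
\[
\Omega_\ell\cap\{r<2\}\subset\Omega'\subset\Omega_\ell\cap\{|x_1|<5\}.
\]
On $\Omega'$ we have $u\cdot\nabla\phi\leq-U/4$. On $\Omega'\cap\{r<10\}$ we use
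\[
\beta|w||\nabla\phi|\leq\tfrac18\beta U+2|w|^2|\nabla\phi|^2/U .
\]
By Lemma \ref{l:tau}, the last term has integral at most $C\ell^{-2}\int_{\Sigma_\ell}U|w|^2+C\int_{1<r<10}|w|^2/U\leq C\e^2/\ell$. On $\Omega'\cap\{r\geq10\}$, estimate \eqref{eq:w} with $\varrho=1$ gives $|w|\leq C\e+w_0$ with $\|w_0\|_2\leq C\e$. There $\beta|w||\nabla\phi|\leq\frac18\beta U+Cw_0^2$.

We have $|\beta'|\leq C\min\{s^{-1},|\xi|s^{-2}\}$ and $|\beta''|\leq Cs^{-2}$. So the viscous terms in \eqref{eq:ren} are at most
\[
C\nu\big(s^{-1}\ell^{-1/2}+\e s^{-2}\big)\|\nabla f\|_2+C\nu s^{-2}\|\nabla f\|_2^2\leq C\nu s^{-2}\|\nabla f\|_2^2+C\nu/\ell .
\]
Since $\e^2+\nu\leq\ell^2$, we obtain
\[
\frac d{dt}\int\phi\beta(\xi)+\frac18\int_{\Omega'}U\beta(\xi)\leq C\ell+C\nu s^{-2}\|\nabla f\|_2^2 .
\]
Now $\int|\phi|\beta(\xi)\leq5\e^2/s^2$ and $|\Omega\setminus\Omega_\ell|\leq C\ell$. With \eqref{H} and \eqref{eq:par},
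\[
\nu\int_0^T\mathcal A\,dt\leq C\nu T\ell+C\nu\e^2/s^2\leq C\gamma\e^2 .
\]
Insert this in \eqref{eq:area} and apply the Cauchy--Schwarz inequality in time.
\end{proof}

\subsection{Non-negative disturbances}

\begin{prop}\label{p:N}
Let $\Lambda$ be large, and then $\gamma$ and $\e$ small. If $\zeta_0\geq0$ and $\delta^{1/2}+\Theta_\nu(T)\leq\gamma\e$, then \eqref{H} holds. Moreover, $\|x_2f\|_1\leq\e$ and $\int\eta\xi\leq C\e^2$ on $[0,T]$.
\end{prop}

\begin{proof}
The function $\Theta_\nu$ is monotone and $f$ is continuous in $K$. So it suffices to assume \eqref{H} and $\|x_2f\|_1\leq\e$ on $[0,T]$, and to improve the bounds on $f$ by a factor $1/2$.

Let $\mathcal H[\xi]=\frac12\mathcal Q(\xi)+\int x_2\xi$. Expanding about $\omega$ gives $\mathcal H[\xi]-\mathcal H[\omega]=\frac12\mathcal Q(f)+\int\eta\xi$. At $t=0$ this is at most $C\delta=o(\e^2)$. By Proposition \ref{p:weak} and $\|\nabla\omega\|_2^2=\lambda\|\omega\|_2^2$,
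\[
\frac{d}{dt}\mathcal H[\xi]=-\frac\nu\lambda\|\nabla\xi\|_2^2+\nu\|\xi\|_2^2=-\frac\nu\lambda\|\nabla f\|_2^2-\frac{2\nu}\lambda(\nabla\omega,\nabla f)+O(\nu\e).
\]
Proposition \ref{p:layer} therefore yields
\begin{equation}\label{eq:lyap}
\frac12\mathcal Q(f(t))+\int\eta\xi(t)+\frac\nu\lambda\int_0^t\|\nabla f\|_2^2\leq o(\e^2).
\end{equation}
By \eqref{eq:EI}, $\mathcal Q(f)\geq-C\e^2$, so $0\leq\int\eta\xi\leq C\e^2$. Splitting $\Omega$ at $r=1+\e^{2/3}$ gives $\|x_2f\|_{L^1(\Omega)}\leq C\e^{4/3}$. By \eqref{eq:EI} again, $(f,Gf)=(f_B,Gf_B)+o(\e^2)$.

Now \eqref{eq:coer} and \eqref{eq:lyap} give
\begin{equation}\label{eq:close}
\|f(t)\|_2^2+\nu\int_0^t\|\nabla f\|_2^2\leq\big(C_1\Lambda^{-2}+o(1)\big)\e^2 .
\end{equation}
Finally, $\|af\|_1+\|x_2f\|_1\leq C_1\|f\|_2+o(\e)$. This closes the bootstrap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (i)]
Fix $\Lambda$ and $\gamma$, and apply Proposition \ref{p:N} with $T=t$ and any small $\e>\gamma^{-1}(\delta^{1/2}+\Theta_\nu(t))$.
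\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{t:lower}]
Since $\Theta_\nu(t)\leq2(\nu t)^{3/4}$, Proposition \ref{p:N} applies on $[0,t]$ with $\e=C(\nu t)^{3/4}$. Let $\omega'=\alpha\,\omega((x-ye_1)/\varrho)$ and $d=\|\xi(t)-\omega'\|_2$. We may assume $d\leq\e$, so that $\|\omega'-\omega\|_2\leq2\e$.

A sequence in $\mathcal L$ that is bounded in $L^2$ tends weakly to zero if its parameters leave every compact set. Hence $(\alpha,\varrho,y)$ is near $(1,1,0)$. Since $\omega$, $x\cdot\nabla\omega$ and $\partial_1\omega$ are linearly independent, it is within $C\e$ of that point. In particular, $\|\omega'-\omega\|_\infty\leq C\e$.

For $j=2,3$, take $\beta(s)=s^j$ on $[0,2\max\omega]$, extended so that $\beta''$ is bounded and Lipschitz. We have $\int\beta''(\omega)|\nabla\omega|^2=j\lambda\int\omega^j$. So \eqref{eq:ren} and \eqref{H} give
\[
\int\beta(\xi(t))=(1-j\lambda\nu t)\int\omega^j+O\big(\e\sqrt{\nu t}\,\big).
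\]
The impulse is conserved, and $\int_{r>2}x_2\xi\leq C\e^2$. Compare these three quantities with their values at $\omega'$. Up to errors $O(d+(\nu t)^{5/4})$, we find
\[
\alpha^2\varrho^2=1-2\lambda\nu t,\qquad\alpha^3\varrho^2=1-3\lambda\nu t,\qquad\alpha\varrho^3=1 .
\]
The first two relations give $\alpha=1-\lambda\nu t$ and $\varrho=1$ up to such errors. The third then gives $\nu t\leq C(d+(\nu t)^{5/4})$. This is the first bound.

For the second, test the equation with $\phi=\chi(|r-1|/h)\sin\theta$, where $h=M\sqrt{\nu t}$ and $M\geq1$. Since $u_r=O(|r-1|)$ near $r=1$,
\[
\|\phi\|_2+\|u\cdot\nabla\phi\|_2\leq Ch^{1/2},\qquad\|\nabla\phi\|_3\leq Ch^{-2/3},\qquad\|\Delta\phi\|_2\leq Ch^{-3/2}.
\]
By \eqref{eq:kink}, $-(\nabla\omega,\nabla\phi)=\lambda\pi+O(h^2)$. We integrate
\[
\frac d{dt}(f,\phi)=\int f(u+w)\cdot\nabla\phi-\int\phi\,w\cdot\nabla\omega+\nu(f,\Delta\phi)-\nu(\nabla\omega,\nabla\phi)
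\]
over $[0,t]$, using $\|w\|_{L^6(r<10)}\leq C\e$ and $\e\leq Ch^{3/2}$. This gives
\[
(f(t),\phi)\geq\nu t\big(\lambda\pi-Ch^2-CM^{1/2}t-CM^{-3/2}\big).
\]
Take $M$ large, and then $t$ and $\nu t$ small. Then $(f(t),\phi)\geq\nu t$, while $|(\omega'-\omega,\phi)|\leq C\e h\leq\nu t/2$. Thus $d\,\|\phi\|_2\geq\nu t/2$, which is the second bound.

The last assertion follows from these bounds and Theorem \ref{t:main} (i), since $\Theta_\nu(t)\leq2\nu t$ for $t\geq\nu^{-1/2}$.
\end{proof}

\section{Sign-changing disturbances}

We prove a local decay estimate for the exterior vorticity and combine it with a localized form of $\mathcal Q$. In this section we assume \eqref{H} and set
\[
L=|\log\e|^{1/2},\qquad V=20\e L,\qquad\ell=10^3V,\qquad R=\e^4,\qquad t_*=R/V\leq\e^3 .
\]

\subsection{A propagation lemma}
The velocity $w$ may be unbounded. This causes errors at the edge $\{S=0\}$ of the multiplier, and they must be summed over arbitrarily long times. The next lemma compares the mass at the edge with the mass inside $\Omega_\ell$.

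\begin{lem}\label{l:prop}
Let $x_0\in\overline{\HP}$ with $1+\ell/4\leq|x_0|\leq2$. Let $\mathcal I\subset[0,T]$ be a closed interval of length $t_*$, with endpoints $t_0$ and $t_1$ in either order. Put $z(t)=x_0+(t-t_1)u(x_0)$. Then
\[
\int_{D(x_0,R)}|\xi(t_1)|\leq C\Big(\int_{D(z(t_0),5R)}|\xi(t_0)|+\m(\mathcal I\times\{r\leq3\})+\nu\Big).
\]
\end{lem}

\begin{proof}
Let $M$ be any number larger than the bracket. The left-hand side is at most $C\e R$, so we may assume $M<\e R$. Set $\kappa=(MR/\e)^{1/2}$. Then $\nu/\e\leq\kappa\leq R$. For $t\in\mathcal I$ let $s=|t-t_0|$ and
\[
d=|x-z(t)|-4R+3Vs,\qquad \rho=|d|+\kappa,\qquad g=|\xi|1_{D(z(t),6R)} .
\]
The disks $D(z(t),6R)$ lie in $\Omega$. Hence $\|g\|_2\leq\e$ and $\|g\|_1\leq C\e R$.

We use \eqref{eq:kato} with
\[
\phi=h(d),\qquad h(d)=\int_d^\infty(|\sigma|+\kappa)^{-3}\chi(8|\sigma|/R)\,d\sigma ,
\]
and set $Y(s)=\int\phi|\xi|$. The function $\phi$ vanishes outside $D(z(t),5R)$. Directly from the definition,
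\begin{gather*}
\phi\leq\kappa^{-2},\qquad\phi\geq c\kappa^{-2}\ \text{ where }d\leq0,\qquad\rho^{-2}\leq C(\phi+R^{-2}),\\
\rho^{-3}-CR^{-3}\leq|h'(d)|\leq\rho^{-3},\qquad\nu|\Delta\phi|\leq C\nu\kappa^{-1}\rho^{-3}\leq C\e\rho^{-3}.
\end{gather*}
On $D(z(t),5R)$ we have $|u-u(x_0)|\leq Ct_*\leq V$, and $|w|\leq V+Ig$ by \eqref{eq:w} with $\varrho=R$. In \eqref{eq:kato} we integrate the viscous term by parts, since $\xi=0$ on $\{x_2=0\}$ when $\nu>0$. In either time direction, this gives
\begin{align*}
Y(s)&\leq\kappa^{-2}M+\int_0^s\!\!\int g\Big(|h'(d)|(Ig-V)+C\e\rho^{-3}\Big)\\
&\leq C_2\frac\e R+\int_0^s\!\!\int g\rho^{-3}\big(Ig+C\e-V\big)
\end{align*}
for a constant $C_2\geq1$.

If $|x-y|\leq\rho(x)/2$, then $\rho(y)$ and $\rho(x)$ are comparable. Otherwise $\rho(y)\leq3|x-y|$. So \eqref{eq:HLS} with $W=\rho^{-3}$ gives
\[
\int g\rho^{-3}Ig\leq C\Big(\e+\int\frac g\rho\Big)\int g\rho^{-3},\qquad\text{where}\quad \int\frac g\rho\leq C(\e R)^{1/2}\Big(Y+\frac\e R\Big)^{1/2}.
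\]
As long as $Y\leq2C_2\e/R$, we thus have $\int g\rho^{-3}(Ig+C\e-V)\leq0$, because $V/\e$ is large. By continuity, $Y\leq C_2\e/R=C_2M\kappa^{-2}$ on $[0,t_*]$. At $s=t_*$ we have $\phi\geq c\kappa^{-2}$ on $D(x_0,R)$, and the claim follows.
\end{proof}

\subsection{Local decay}
Set
\[
\N(t)=\int_{\Omega_\ell}Ua^2|\xi|\,dx,\qquad m_T(x_1)=\begin{cases}(1+|x_1|)^{-1},&x_1\leq0,\\ \big(1+x_1/(1+T)\big)^{-1},&x_1>0.\end{cases}
\]

\begin{prop}\label{p:decay}
Assume \eqref{H} and
\begin{equation}\label{eq:data}
\|f_0\|_2+\|m_Tf_0\|_1+\Theta_\nu(T)\leq\gamma\e/L .
\end{equation}
Then
\[
\sup_{[0,T]}\int_\Omega a|f|+\int_0^T\N\,dt=o(\e/L).
\]
\end{prop}

\begin{proof}
Let $\Gamma$ be smooth and non-increasing, with $\Gamma(s)=1$ for $s\leq1$ and $\Gamma(s)=1/s$ for $s\geq2$. Set
\[
A=\Big(\frac\pi2+\arctan\tau\Big)\,\Gamma\Big(\frac{x_1}{T+20}\Big),\qquad \mathcal M(t)=\int_\Omega A|\xi| .
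\]
Then $A$ is comparable to $m_T$, $A\geq ca$, and $A=\pi/2$ in $B$. For $r\geq5$ the function $A$ is smooth, with
\[
|\nabla A|\leq Ca^2+\frac{Cm_T}{1+T},\qquad|\Delta A|\leq Ca .
\]
Since $a\xi$ and $\xi\nabla Gf$ are integrable, a cut-off at infinity shows that \eqref{eq:kato} holds for $\phi=A$, with the viscous term integrated by parts for large $r$. We estimate its terms on $[0,t]$.

\smallskip\noindent\emph{The core.} By \eqref{eq:cas} and \eqref{eq:data},
\[
\int_B|\xi(0)|-\int_B|\xi(t)|\leq C\|f_0\|_2-(f(t),1_B)=o(\e/L).
\]
Also $\mathcal M(0)=o(\e/L)$.

\smallskip\noindent\emph{Viscosity.} Split $A$ with $\chi(r/3)$. The gradient of the compactly supported part vanishes in $B$, and has $L^2$ norm at most $C\ell^{-1/2}$ by Lemma \ref{l:tau} (d). So the viscous term is at most $C\e(\nu T/\ell)^{1/2}+C\nu T\e=o(\e/L)$.

\smallskip\noindent\emph{Transport for $r\geq10$.} We have $a^2\leq CA/(1+T)$ for $x_1\geq T+20$. Hence $u\cdot\nabla A\leq-cUa^2+CA/(1+T)$. By \eqref{eq:far},
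\[
\int_{r>10}|\xi||w||\nabla A|\leq C\e\Big(\N+\frac{\mathcal M}{1+T}\Big).
\]

\smallskip\noindent\emph{Transport for $r<10$.} Here $\nabla A=0$ outside $\Omega_\ell$. In $\Omega_\ell$, Lemma \ref{l:tau} (c) and $\ell=10^3V$ give
\[
(u+w)\cdot\nabla A\leq-cUa^2+C\e^{-1}(|w|-V)_+ .
\]
Let $g$ be the restriction of $|\xi|$ to the $R/2$-neighbourhood of $\Omega_\ell\cap\{r<10\}$. This neighbourhood lies in $\Omega$. By \eqref{eq:w} with $\varrho=R/2$, we have $|w|\leq3\e L+Ig$ on $\Omega_\ell\cap\{r<10\}$. Therefore \eqref{eq:Tr} with $\sigma=\e^{12}$ yields
\begin{equation}\label{eq:edge}
\e^{-1}\int_{\Omega_\ell\cap\{r<10\}}|\xi|(|w|-V)_+\leq C\e^{12}\int g\leq C\e^{11}\N+C\e^{12}\sum_j\int_{D(x^j,R)}|\xi| .
\end{equation}
Here the $x^j$ form an $R/2$-net in $\{S=0\}$ with at most $C\e^{-8}$ points.

Fix one such point $x_0$. Choose $\varsigma=\pm1$ with $-\varsigma q(x_0)=|q(x_0)|$, and let $\tilde S=-\varsigma q+\eta/\ell-\pi/2-\ell$. Then $\tilde S\leq S$ and $\tilde S(x_0)=0$. For $y\in D(x_0+\varsigma t_*u(x_0),5R)$, Taylor's formula with \eqref{eq:q} and \eqref{eq:gradS} gives
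\[
S(y)\geq\tilde S(y)\geq t_*U(x_0)\Big(\frac14-\frac{35V}\ell\Big)-\frac{Ct_*^2}\ell>0,
\]
because $U(x_0)\geq\ell/4$ and $t_*=o(\ell^2)$. So this disk lies in $\Omega_\ell$, and the mass of $|\xi|$ in it is at most $C\N/\e$.

Apply Lemma \ref{l:prop} with $t_0=t_1+\varsigma t_*$, and integrate over $t_1\in[0,t]$. The values of $t_1$ with $t_0\notin[0,t]$ contribute at most $Ct_*$. Since $\nu T\leq1$,
\[
\int_0^t\!\!\int_{D(x_0,R)}|\xi|\leq C\e^{-1}\int_0^t\N+C\m_t+C,\qquad \m_t=\m([0,t]\times\{r\leq3\}).
\]
Hence the time integral of \eqref{eq:edge} is at most $C\e^3(\int_0^t\N+\m_t+1)$.

\smallskip
We add these estimates and absorb the small multiples of $\int_0^t\N$ and $\m_t$. This gives
\[
\mathcal M(t)+c\int_0^t\N+c\,\m_t\leq o(\e/L)+\frac C{1+T}\int_0^t\mathcal M,\qquad 0\leq t\leq T.
\]
Gronwall's inequality completes the proof.
\end{proof}

\subsection{The localized functional}
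Write $\chi=\chi(r)$ and $f_1=\chi f$. Define
\[
\mathcal F(t)=\frac1{2\lambda}\|f\|_2^2-\frac12(f_1,Gf_1)+\int\Pi\,\xi,\qquad \Pi=\eta\,\chi\Big(\frac{r-1}{3\ell}\Big).
\]
Thus we keep the linear term of $\mathcal H$ only in a layer, where it is $O(\ell^{3/2}\e)=o(\e^2)$ whatever the sign of $\xi$.

\begin{lem}\label{l:F}
Under \eqref{H},
\[
\frac{d\mathcal F}{dt}+\frac\nu\lambda\|\nabla f\|_2^2\leq C\e L\N+C\nu\Big(|(\nabla\omega,\nabla f)|+\e+\ell^{1/2}\|\nabla f\|_2\Big).
\]
\end{lem}

\begin{proof}
Let $\phi=Gf_1$. By \eqref{eq:ren} and the equation tested with $\omega$, $\chi\phi$ and $\Pi$,
\begin{align*}
\frac d{dt}\frac{\|f\|_2^2}{2\lambda}&=-\int_Bf\,w\cdot\nabla\Psi-\frac\nu\lambda(\nabla\xi,\nabla f),\\
\frac d{dt}\frac{(f_1,Gf_1)}2&=\int\xi(u+w)\cdot\nabla(\chi\phi)-\nu(\nabla\xi,\nabla(\chi\phi)),\\
\frac d{dt}\int\Pi\xi&=\int f(u+w)\cdot\nabla\Pi-\nu(\nabla f,\nabla\Pi).
\end{align*}
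The second identity is justified by mollifying the odd extension in $x$, since $\partial_tf_1\in L^2_tW^{-1,3/2}$ has compact support and $\phi\in C_tW^{1,3}_{\rm loc}$. The viscous terms obey the stated bound, because $\|\nabla(\chi\phi)\|_2\leq C\e$ and $\|\nabla\Pi\|_2\leq C\ell^{1/2}$.

Put $w'=w-\nabla^\perp\phi$. Then $w\cdot\nabla\phi=w'\cdot\nabla\phi$ and $u\cdot\nabla\phi=(w'-w)\cdot\nabla\Psi$. So the remaining terms of $d\mathcal F/dt$ add up to
\begin{equation}\label{eq:dF}
\int_\Omega f\big(u\cdot\nabla\Pi+w\cdot(\nabla\Pi-\chi\nabla\eta)\big)-\int w'\cdot F-\int f\phi\,(u+w)\cdot\nabla\chi,
\end{equation}
where $F=f_1\nabla\Psi+(\omega+f_1)\nabla\phi$.

The first integrand is supported in $1+6\ell\leq r\leq3$, and is at most $CU|f|(\ell+|w|)$. In this region $U$ varies by a bounded factor over distance $\ell$. Hence \eqref{eq:w} with $\varrho=\ell$ and \eqref{eq:HLS} with $W=U$ bound the first integral by $C\e L\N$.

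The field $F$ is supported in $r\leq3$, and $\|F\|_1\leq C\e$. Since $\partial_1G$ is antisymmetric, $\int F\cdot e_1=0$. We write
\[
w'=\Lambda be_1+\nabla^\perp G(f1_{r>4})+\nabla^\perp G\big((1-\chi)f1_{r<4}\big).
\]
The first part contributes nothing. The second is parallel to $e_1$ at the origin, and its gradient on $r\leq3$ is at most $C\int_{r>4}|f|r^{-2}\leq C\N$. So it contributes at most $C\e\N$.

For the third part let $g=|f|1_{5/4<r<4}$, so that $\int g\leq C\N$. This part is at most $C\int g$ for $r\leq3/2$, and at most $Ig$ everywhere. For $3/2<r<3$ we have $|\nabla\phi|+|w|\leq C(\e+Ig)$, and hence $|F|\leq Cg(1+Ig)$. By \eqref{eq:HLS}, the third part contributes at most $C\e\N$.

Finally, $|\phi|\leq C\e$ for $r\leq3$. So the last integral in \eqref{eq:dF} is at most $C\e\int g(1+Ig)\leq C\e\N$.
\end{proof}

\subsection{Application to stability}

\begin{proof}[Proof of Theorem \ref{t:main} (ii)]
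We first show that \eqref{eq:data} implies \eqref{H}, for large $\Lambda$ and small $\gamma,\e$. The left-hand side of \eqref{eq:data} is non-decreasing in $T$. As before, it suffices to assume \eqref{H} and improve it.

Integrate Lemma \ref{l:F}, using Propositions \ref{p:layer} and \ref{p:decay} and $\nu T\ell\leq C\gamma\e^2$. This gives
\[
\mathcal F(t)+\frac\nu\lambda\int_0^t\|\nabla f\|_2^2\leq o(\e^2).
\]
By Proposition \ref{p:decay}, $\|f_1-f_B\|_1=o(\e)$. Since $G(x,y)\leq C|x-y|^{-1}$ for $|x|,|y|\leq3$, estimate \eqref{eq:HLS} shows that $(f_1,Gf_1)=(f_B,Gf_B)+o(\e^2)$. Thus \eqref{eq:coer} again yields \eqref{eq:close}. Moreover, $\|af\|_1\leq C_1\|f\|_2+o(\e)$. This closes the bootstrap. We fix one $\Lambda$ that works both here and in Proposition \ref{p:N}.

It remains to check \eqref{eq:data}. For $X\geq1$, splitting at the height $h=X^{-1/3}$ gives
\[
\int_{0<x_1<X}|f_0|\leq(Xh)^{1/2}\|f_0\|_2+h^{-1}\|x_2f_0\|_1=X^{1/3}\delta .
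\]
Summing over $X=2^j(1+T)$ yields $\int_{x_1>0}m_T|f_0|\leq C\delta(1+T)^{1/3}$. The same integral is also at most $\mu+\delta$, and $\int_{x_1<0}m_T|f_0|\leq C\delta$.

So for $T=t$ the left-hand side of \eqref{eq:data} is at most $C\E$. Condition \eqref{eq:data} then holds with $\e=C\gamma^{-1}\E|\log\E|^{1/2}$, or with every small $\e$ if $\E=0$. We conclude that $\|f(t)\|_2\leq\e$.
\end{proof}

\appendix

\section{Weak solutions}

\begin{proof}[Proof of Proposition \ref{p:weak}]
Approximate $\zeta_0$ in $K$ by smooth, odd, compactly supported data. For the classical solutions, $\|v\|_2$ is non-increasing and $\|\zeta\|_2^2+2\nu\int_0^t\|\nabla\zeta\|_2^2$ is constant. Kato's inequality gives $\frac d{dt}\|x_2\zeta\|_1\leq\|v\|_2\|\zeta\|_2$. The Aubin--Lions lemma then produces a weak solution, as in \cite[Appendix B]{ACJ}.

Now let $\zeta$ be any weak solution. By \eqref{eq:EI}, $v\in L^\infty_{\rm loc}([0,\infty);H^1)$. Hence $v$ solves the projected velocity equation with $\partial_tv\in L^\infty_{\rm loc}([0,\infty);H^{-1})$. Testing with $v$ gives the energy identity.

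If $\nu>0$, then $\zeta\in L^2_tH^1_0(\HP)$ and $\partial_t\zeta\in L^2_tH^{-1}$ locally in time. This gives $\zeta\in C_tL^2$, and \eqref{eq:ren} follows from the chain rule. If $\nu=0$, Hardy's inequality gives $v_2/x_2\in L^2$. So $\zeta1_{\{x_2>0\}}$ also solves the transport equation in $\R^2$. By \cite[Section II]{DL}, an $L^\infty_tL^2$ solution of the transport equation with a divergence-free $L^1_tH^1$ field is renormalized, is continuous in $L^2$, and keeps its distribution function. This gives \eqref{eq:ren}. In both cases, taking $\beta$ positive exactly on $(-\infty,0)$ and zero elsewhere shows that (N) is preserved.

Take $\beta_j(s)=(s^2+j^{-2})^{1/2}-j^{-1}$ in \eqref{eq:ren}. All terms but the last converge as $j\to\infty$. Hence the non-negative measures $\nu\beta_j''(\zeta)|\nabla\zeta|^2dx\,dt$ converge to a measure $\m$ satisfying \eqref{eq:kato}.

Finally, let $\phi_R=x_2\chi(r/R)$. Then $|\nabla\phi_R|\leq C$ and $|\Delta\phi_R|\leq Cx_2R^{-2}$. Also $v\zeta\in L^1$, and $\int v_2\zeta=-(\partial_1G\zeta,\zeta)=0$. Testing the equation with $\phi_R$ and letting $R\to\infty$ gives conservation of the impulse. Using $\phi_{R'}-\phi_R$ in \eqref{eq:kato} and letting $R'\to\infty$ shows that $\int_{r>3R}x_2|\zeta|\to0$ as $R\to\infty$, locally uniformly in time. Together with $\zeta\in C_tL^2$, this gives $\zeta\in C_tK$.
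\end{proof}

\end{document}
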